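# A short proof of the Ghate–Vangala theorems on monomial submodules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k=\mathbb F_p$ and $\Gamma=\mathrm{GL}_2(k)$. Let $V_r$ be the space of forms of degree $r$ in $k[X,Y]$, with action
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}F=F(aX+cY,\,bX+dY),$$
and put $V_{-1}=0$. Let $D$ be the determinant and $B$ the upper triangular subgroup. Let $I(u,v)=\operatorname{ind}_B^\Gamma(a^ud^v)$ be the principal series, of dimension $p+1$.

Write $\sigma(m)$ for the sum of the base $p$ digits of $m$, and $[m]\in\{1,\dots,p-1\}$ for the residue of $m$ modulo $p-1$. Throughout,
$$r=r_0+pn,\qquad 0\le r_0\le p-1,\qquad t=\sigma(n),\qquad a=[r].$$
For $0\le i\le\min(r,p-1)$, let $M_i=M_i(r)$ be the submodule of $V_r$ generated by $X^{r-i}Y^i$. It is denoted $X_{r-i}$ in [GV]. Put $M_{-1}=0$ and $E_m=M_0(m)$. Finally, let
$$\theta=X^pY-XY^p,\qquad V^{(j)}=\{F\in V_r:\theta^j\mid F\},\qquad Q(i)=V_r/(M_i+V^{(i+1)}).$$

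### Previous results

The module $M_0$ was essentially described by Glover [G], and $M_1$ and $Q(1)$ by Bhattacharya and Ghate [BG]. The two main results of Ghate and Vangala [GV] are, for all $i\le p-1$:

* the structure of $M_i$ (their Theorems 1.1 and 1.2 and Corollary 1.3), including the isomorphism $M_i\cong E_{r-i}\otimes V_i$ when $t\ge p$;
* the structure of $Q(i)$ (their Theorems 1.6–1.11).

Their proof starts from [G] and [BG]. It solves linear systems of binomial coefficients case by case, using determinant evaluations of Gessel–Viennot and Krattenthaler. I know of no other proof. Ghate and Jana [GJ] later described $V_r/V^{(i+1)}$ by differential operators when $p\nmid\binom ri$. The recent list of composition factors of $Q(i)$ in [BGV] is derived from [GV].

### What is new

We prove both main results, including all their degenerate cases, without using the case $i=1$ as input and without evaluating any determinant. A submodule or quotient of a principal series is determined by its dimension (§2), so the results can be stated as two dimension formulas.

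**Theorem A.** *Let $p$ be any prime and $0\le i\le \min(r,p-1)$. Then $L_i=M_i/M_{i-1}$ is the quotient of $I(r-i,i)$ whose dimension $d_i$ is as follows.*

*(a) If $i\le r_0$, then*
$$d_i=\begin{cases}p+1&\text{if }\sigma(r-i)\ge p,\\ \sigma(r)-2i+1&\text{if }\sigma(r-i)<p\text{ and }i\le t,\\ 0&\text{if }i>t.\end{cases}$$

*(b) If $i>r_0$, then*
$$d_i=\begin{cases}0&\text{if }\sigma(r-i)<p-1,\\ p-i&\text{if }\sigma(r-i)=p-1,\\ p+1&\text{if }\sigma(r-i)\ge p\text{ and }n\ge\min(p,i+2),\\ p+r_0+n-2i&\text{otherwise.}\end{cases}$$

This also removes the hypotheses $p\ge3$ and $r\ge(i+1)(p+1)$ from [GV, Theorem 1.2]. The last line of (b) occurs only when $r<(i+1)(p+1)$.

Put $G_j=V^{(j)}/V^{(j+1)}$. Let $A_{i,j}$ be the image of $M_i\cap V^{(j)}$ in $G_j$, and let $g(i,j)=\dim A_{i,j}$. The images of the $V^{(j)}$ filter $Q(i)$, with graded pieces $G_j/A_{i,j}$ for $0\le j\le i$.

**Theorem B.** *Let $0\le j\le i\le p-1$ and $r\ge i(p+1)+p$. Put $j'=[r-j]$, and let $\rho_j$ be the least integer $\ge p+j$ congruent to $r$ modulo $p(p-1)$.*

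*(a) If $j'\le i$, then $g(i,j)=\min\bigl(p+1,\ \max(0,\ \rho_j+1-j(p+1))\bigr)$.*

*(b) If $j'>i$, then $g(i,j)=j'-j+1$ when $p\nmid\binom{r-j'-1}{j}$, and $g(i,j)=0$ otherwise.*

Two ideas replace the linear systems. First, a nonzero module of relations contains a vector fixed by the unipotent group. It therefore suffices to test the power sums $\sum_\lambda(z+\lambda)^m$ one at a time. Second, $M_{p-1}$ is all of $V_r$ when $p\le r<p^2$, and periodicity transfers this fact to large degrees.

The statements of [GV] are recovered in Corollaries 3 and 7–9. We do not treat its supplementary section on $X^{r-p}Y^p$.

## 2. A test for injectivity

### Standard facts

Let $U\subset B$ be the unipotent subgroup, and let $w\in\Gamma$ interchange $X$ and $Y$. We use Lucas' theorem and the following background; see [BP, §2] for (F2).

**(F1)** The modules $V_u\otimes D^v$, for $0\le u\le p-1$ and $v$ modulo $p-1$, are simple and pairwise non-isomorphic.

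**(F2)** There is an exact sequence
$$0\to V_{[v-u]}\otimes D^u\to I(u,v)\to V_{p-1-[v-u]}\otimes D^v\to0,$$
which splits exactly when $u\equiv v\pmod{p-1}$. We call its ends the *lower* and *upper* factors. If $x$ spans the inducing line, the lower factor is generated by $\sum_{\gamma\in U}\gamma wx$.

In the split case the factors have dimensions $p$ and $1$. Thus in all cases a submodule of $I(u,v)$ is determined by its dimension.

### Power sums

Identify $V_r$ with the polynomials of degree at most $r$ in $z$, by setting $X=1$ and $Y=z$. Then $U$ acts by translations. Sums over $\lambda$ run over $k$, and $0^0=1$.

The sum $\sum_\lambda\lambda^h$ is $-1$ if $h$ is a positive multiple of $p-1$, and is $0$ otherwise. Hence
$$S_m(z):=\sum_\lambda(z+\lambda)^m=-\sum_{h>0,\ (p-1)\mid h}\binom mh z^{m-h}.\tag{1}$$

Write $h\preceq m$ if each digit of $h$ is at most the corresponding digit of $m$. By Lucas' theorem this means $\binom mh\neq0$ in $k$. For such $h$, the digit sum $\sigma(h)$ takes every value from $0$ to $\sigma(m)$, and takes the extreme values only at $h=0$ and $h=m$. Since $h\equiv\sigma(h)\pmod{p-1}$, we obtain a classical criterion (cf. [T]):
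$$S_m\text{ is nonconstant}\iff\sigma(m)\ge p.\tag{2}$$

### The test

The following setup is that of [GV]. The operator $f(z)\mapsto f(z+1)-f(z)$ lowers the degree by exactly one when $0<\deg f<p$. So the $B$-module generated by $z^i$ is $X^{r-i}V_i$. Letting $\ell$ run over the $p+1$ nonzero linear forms up to scalars, we get
$$M_i=\sum_\ell\ell^{r-i}V_i=E_{r-i}V_i=\operatorname{span}\{z^l,\ (z+\lambda)^{r-l}:0\le l\le i,\ \lambda\in k\}.\tag{3}$$
In particular the $M_i$ increase with $i$. For $-1\le h<i$, summation gives a surjection
$$\pi_{h,i}:\ \operatorname{ind}_B^\Gamma\frac{X^{r-i}V_i}{X^{r-h}V_h}=\bigoplus_\ell\frac{\ell^{r-i}V_i}{\ell^{r-h}V_h}\longrightarrow M_i/M_h.$$
Taking $h=i-1$ shows that $L_i$ is a quotient of $I(r-i,i)$. By (F2),
$$\text{the image of the lower factor in }L_i\text{ is generated by }S_{r-i}.\tag{4}$$
Note that $\pi_{h,i}$ is injective exactly when $d_{h+1}=\dots=d_i=p+1$.

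**Lemma 1.** *Suppose that $i-h\le p-1$, that $z^{h+1}\notin M_h$, and that*
$$S_{r-l}\notin M_h+kz^{h+1}\qquad\text{for }h<l\le i.$$
*Then $\pi_{h,i}$ is injective.*

*Proof.* Suppose the kernel is nonzero. As $U$ is a $p$-group, the kernel has nonzero $U$-fixed vectors. Among them is a common eigenvector of the substitutions $z\mapsto\alpha z$, $\alpha\in k^\times$.

The group $U$ preserves the summand $\ell=X$, where its fixed space is spanned by $z^{h+1}$. It permutes the other summands simply transitively. So the fixed space of the source has a basis consisting of $z^{h+1}$ and the formal sums $\widetilde S_{r-l}=\sum_\lambda(z+\lambda)^{r-l}$, for $h<l\le i$.

All of these are eigenvectors. The characters $\alpha^{r-l}$ of the formal sums are distinct, because $i-h\le p-1$. Our eigenvector is therefore $cz^{h+1}+c'\widetilde S_{r-l}$ for a single $l$. Its image lies in $M_h$, so the hypotheses force $c'=c=0$, a contradiction. ∎

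**Lemma 2.** *If $\sigma(m)\ge p$, then $\dim E_m=p+1$. Otherwise $\ell^m\mapsto\ell^{\sigma(m)}$ defines an isomorphism $E_m\cong V_{\sigma(m)}$.*

*Proof.* The first claim follows from (2) and Lemma 1 with $h=-1$, $i=0$. For the second, if $\alpha,\beta\in k$ then
$$(\alpha X+\beta Y)^m=\sum_{h\preceq m}\binom mh\alpha^{\sigma(m)-\sigma(h)}\beta^{\sigma(h)}X^{m-h}Y^h.$$
So the linear relations among the $\ell^m$ depend only on $\sigma(m)$. When $\sigma(m)<p$ they are therefore the relations among the $\ell^{\sigma(m)}$, and these powers span the simple module $V_{\sigma(m)}$. ∎

## 3. Proof of Theorem A

### The range $i\le r_0$

The map
$$V_{r_0}\otimes E_n\longrightarrow M_{r_0},\qquad F\otimes G\mapsto FG^p,\tag{5}$$
is onto by (3). It is injective because the monomials $z^{u+pv}$ with $0\le u\le r_0$ are distinct. If $t\ge p$, Lemma 2 gives $\dim M_{r_0}=(r_0+1)(p+1)$. Hence $d_i=p+1$ for all $i\le r_0$, as claimed.

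Now let $t<p$ and put $N=\sigma(r)=r_0+t$, so that $\sigma(r-i)=N-i$. By (5) and Lemma 2 we identify $M_{r_0}$ with $V_{r_0}\otimes V_t$. The generator of $M_i$ becomes $X^{r_0-i}Y^i\otimes X^t$.

If $i\le N-p$, then $i\le p-2$. So Lemma 1 with $h=-1$, together with (2), gives $d_i=p+1$.

If $N-p<i\le\min(r_0,t)$, we use Cayley's operator $\Omega=\partial_Y\otimes\partial_X-\partial_X\otimes\partial_Y$, which commutes with $\Gamma$ up to the determinant. Apply $\Omega^i$ and multiply the two tensor factors. The resulting map kills the generator of $M_{i-1}$. It sends the generator of $M_i$ to
$$\frac{i!\,t!}{(t-i)!}X^{N-2i}\ne0$$
in the simple module $V_{N-2i}$. Thus $d_i\ge N-2i+1$.

When $N\ge p$, the numbers $N-2i+1$ for $0\le i\le N-p$ have average $p+1$. In all cases, therefore, our lower bounds add up to
$$\sum_{i=0}^{\min(r_0,t)}(N-2i+1)=(r_0+1)(t+1)=\dim M_{r_0}.$$
So they are all equalities, and $d_i=0$ for $t<i\le r_0$. This proves (a).

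### The range $i>r_0$

Put $e=i-r_0$. Then $r-i=pn-e$ and
$$\sigma(r-i)=\sigma(n-1)+p-e.\tag{6}$$
Put $r^*=r-2(r_0+1)=(p-2-r_0)+p(n-1)$ and $\Delta=(d/dz)^{r_0+1}$.

The operator $\Delta$ kills the polynomials in (3) with $l\le r_0$. For $r_0<l\le p-1$ it sends them to nonzero multiples of the corresponding polynomials for degree $r^*$ and index $l-r_0-1$. It therefore induces a linear surjection
$$L_i(r)\twoheadrightarrow L_{e-1}(r^*).\tag{7}$$
Part (a) applies to the target, which is nonzero if $e-1\le\sigma(n-1)$. Thus $L_i\ne0$ if $\sigma(r-i)\ge p-1$.

**Case 1: $\sigma(r-i)<p-1$.** Here $e-1>\sigma(n-1)$. Part (a) in degree $pn-1$ gives $E_{r-i}V_{e-1}=E_{r-i+1}V_{e-2}$. Multiplying by $V_{r_0+1}$ gives $M_i=M_{i-1}$.

**Case 2: $\sigma(r-i)=p-1$.** By (2), $S_{r-i}$ is constant, so it lies in $M_0$. By (4), the nonzero module $L_i$ is the upper factor of $I(r-i,i)=I(0,i)$. Its dimension is $p-i$.

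**Case 3: $\sigma(r-i)\ge p$ and $n<p$.** Whenever $n<p$ we have $E_n=V_n$, so (5) shows that $M_{r_0}$ is the whole kernel of $\Delta$ on $V_r$. Hence (7) is bijective. Since $\sigma(r^*-e+1)=p+n-i-2$, part (a) gives $d_i=p+1$ if $n\ge i+2$. Otherwise it gives $d_i=\sigma(r^*)-2(e-1)+1=p+r_0+n-2i$.

**Case 4: $\sigma(r-i)\ge p$ and $n\ge p$.** We apply Lemma 1 with $h=r_0$. By (5), $z^{r_0+1}\notin M_{r_0}$. By (6), every index $l$ with $r_0<l\le i$ also falls under Case 4. So it suffices to show that
$$S_{pn-e}\notin M_{r_0}+kz^{r_0+1}.$$

Suppose otherwise. By (5), the terms of $S_{pn-e}$ whose exponents are divisible by $p$ then add up to a polynomial $c+\sum_\lambda c_\lambda(z^p+\lambda)^n$. Compare coefficients of $z^{p(n-v)}$, using (1) and $\binom{pn-e}{pv-e}\equiv\binom{n-1}{v-1}$. With $C=-\sum_\lambda c_\lambda\lambda^e$, we get
$$\binom{n-1}{v-1}=C\binom nv\quad\text{in }k,\qquad\text{for }0<v<n,\ v\equiv e\!\!\pmod{p-1}.\tag{8}$$

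If $p\mid n$, take $v=e$. The right side of (8) vanishes and the left side does not, a contradiction.

If $p\nmid n$, multiplying (8) by $n$ shows that $v\equiv Cn\pmod p$ for every such $v$ with $v\preceq n$. Also $e<t$, by (6). The base $p$ expansion writes $n$ as a sum of $t$ powers of $p$. These include $1$ and, since $n>p$, some $p^b>1$. Let $v_0$ be the sum of $e-1$ of the other $t-2$ terms. Both $v_0+1$ and $v_0+p^b$ are $\preceq n$ and have digit sum $e$, yet they differ modulo $p$. This contradiction proves Theorem A. ∎

We record one consequence of the argument in Case 3. If $1\le n<p$, then (5) for $r$ and $r^*$ gives
$$\dim M_{p-1}=(r_0+1)(n+1)+(p-1-r_0)n=r+1.$$
When $r_0=p-1$ this is just (5) for $r$. Thus
$$M_{p-1}=V_r\qquad\text{for }p\le r<p^2.\tag{9}$$

### The first main result of [GV]

**Corollary 3** ([GV, Theorems 1.1 and 1.2], with the explicit extensions). *Let $r\ge p$ and $0\le i\le p-1$.*

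1. *For $0\le j<i$, we have $M_j=M_i$ if and only if $r_0\notin\{j,\dots,i-1\}$, $\sigma(r-j)\le p-1$ and $t\le j$. (The first condition says that $i$ and $j$ have the same carry pattern.)*
2. *If $t\ge p$, or if $i\le\min(r_0,t)$, then multiplication $E_{r-i}\otimes V_i\to M_i$ is an isomorphism. If $t<i\le r_0$, then $M_i=M_t\cong E_{r-t}\otimes V_t$.*
3. *Suppose $t<p$, $i>r_0$ and $r\ge(i+1)(p+1)$. Then $M_{r_0}\cong V_{r_0}\otimes V_t$. If $\sigma(r-i)\ge p$, then*
$$M_i/M_{r_0}\cong V_{i-r_0-1}\otimes I(r-i,r_0+1).$$
*If $\sigma(r-i)<p$, there is an exact sequence*
$$0\to V_{t-2}\otimes I(1,r_0+1)\to M_i/M_{r_0}\to V_{p-1-\sigma(r)}\otimes D^{\sigma(r)}\to0.$$

*Proof.* Put $N=\sigma(r)$.

1. If $j\le r_0<i$, then $d_{r_0+1}\ne0$, so $M_j\neq M_i$. If $i\le r_0$, equality is equivalent to $t\le j$, which implies $\sigma(r-j)\le p-1$. If $j>r_0$, equality is equivalent to $\sigma(r-j)\le p-1$ by (6), and this implies $t\le\sigma(n-1)+1\le j$.

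2. Multiplication is onto by (3), so we compare dimensions using Lemma 2. If $t\ge p$, then $n\ge p$ and $\sigma(r-l)\ge t$ for all $l\le p-1$. So $\dim M_i=(i+1)(p+1)$. The same holds if $i\le r_0$ and $N-i\ge p$. In the remaining case, $\dim M_i=\sum_{l\le i}(N-2l+1)=(i+1)(N-i+1)$, as required. The last assertion follows from part 1.

3. The first assertion is (5) with Lemma 2. If $\sigma(r-i)\ge p$, then $\pi_{r_0,i}$ is bijective. Moreover $\partial_Y^{r_0+1}$ identifies its inducing $B$-module with $V_{i-r_0-1}\otimes a^{r-i}d^{r_0+1}$, where $a,d$ denote the diagonal entries. Inducing gives the stated isomorphism.

   If $\sigma(r-i)<p$, then (6) forces $p\nmid n$. Hence $t\ge2$, and $\sigma(r-l)=p-1+N-l$ for $r_0<l\le p-1$. So $N\le i$, $M_i=M_N$ and $L_N\cong V_{p-1-N}\otimes D^N$. The previous case describes $M_{N-1}/M_{r_0}$. ∎

Taking dimensions gives [GV, Corollary 1.3]. The multiplication maps in part 2 also commute with singular matrices.

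## 4. Proof of Theorem B

A polynomial $F\in V_r$ lies in $V^{(m)}$ exactly when it vanishes to order at least $m$ at every point of $k$ and has degree at most $r-m$.

For $r\ge p$, evaluation on $k^2\setminus\{0\}$ embeds $V_r/V^{(1)}$ in $I(0,r)$, and both spaces have dimension $p+1$. Since $\Gamma$ acts on $\theta$ by $D$, it follows that $G_j\cong I(j,j')$ for $r\ge j(p+1)+p$.

The ideas of the next two lemmas come from [GV, §4]. We include their proofs.

**Lemma 4.** *Let $0\le m\le p$. For $r\ge i+m$, the dimension of $M_i/(M_i\cap V^{(m)})$ depends only on $r$ modulo $p(p-1)$. Hence so does $g(i,j)$, for $j\le p-1$ and $r>i+j$.*

*Proof.* Assume $m\ge1$ and let $R=k[\epsilon]/(\epsilon^m)$. A form vanishes on $R^2$ if and only if $\theta^m$ divides it. Indeed $\theta(R^2)\subset\epsilon R$, and for the converse one evaluates at $(1,\lambda+\epsilon)$ and $(\epsilon,1)$.

So the quotient in question is the space of functions on $R^2$ defined by $\sum_\ell\ell^{r-i}V_i$. A nonunit $x\in R$ satisfies $x^{r-i}=0$, and a unit satisfies $x^{p(p-1)}=1$. Thus this space depends only on the class of $r$. ∎

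**Lemma 5.** *Let $r\ge j(p+1)+p$ and $0\le l\le p-1$. If $l\not\equiv j,j'\pmod{p-1}$, then $g(l,j)=g(l-1,j)$.*

*Proof.* The module $A_{l,j}/A_{l-1,j}$ is a subquotient of $G_j\cong I(j,j')$. It is also a quotient of $(M_l\cap V^{(j)})/(M_{l-1}\cap V^{(j)})\subset L_l$, and so is a subquotient of $I(r-l,l)$. By (F1) and (F2), each factor of $I(u,v)$ determines the unordered pair $\{u,v\}$ modulo $p-1$. So these two principal series have no common factor. ∎

**Lemma 6.** *If $0\le j\le p-1$ and $p\le r<p^2+j$, then $M_{p-1}\supset V^{(j)}$.*

*Proof.* By (9) we may assume $r\ge p^2$. Then $r=p^2+a-1$ with $a\le j$, and Theorem A gives $\dim M_{p-1}=2a+(p-a)(p+1)$.

Apply Lemma 4 with $m=a$ to the degrees $r$ and $p+a-1$. It shows that $M_{p-1}/(M_{p-1}\cap V^{(a)})$ has dimension at most $\dim V_{p+a-1}=p+a$. Therefore
$$\dim(M_{p-1}\cap V^{(a)})\ge p(p-a)=\dim V^{(a)}.$$
So $M_{p-1}\supset V^{(a)}\supset V^{(j)}$. ∎

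We now prove Theorem B.

**The case $j=0$.** As functions on $k^2$, we have $\ell^{r-i}=\ell^{[r-i]}$. So $M_i$ defines the same functions as $V_{[r-i]}V_i=V_{i+[r-i]}$. This degree is $a$ if $i<a$, and $a+p-1$ if $i\ge a$. Accordingly $g(i,0)$ is $a+1$ or $p+1$, as claimed. From now on $j\ge1$.

**Part (a).** As $j,j'\le i$, Lemma 5 gives $g(i,j)=g(p-1,j)$. By Lemma 4, we may compute $g(p-1,j)$ in degree $\rho_j$. Since $p+j\le\rho_j<p^2+j$, Lemma 6 shows that it is the dimension of the whole space $V^{(j)}/V^{(j+1)}$ in that degree. This is the stated formula.

**Part (b).** Here $1\le j\le i<j'$, and Lemma 5 gives $g(i,j)=g(j,j)$. Put $s=r-j$. The module $G_j$ is nonsplit, and its lower factor has dimension $j'-j+1$. So the following three steps suffice.

*Step 1: $g(j,j)\le j'-j+1$.* Consider the following quotient of $L_j$:
$$K_j=\frac{M_j+V^{(j+1)}}{M_{j-1}+V^{(j+1)}},\qquad\dim K_j=\sum_{u=0}^j\bigl(g(j,u)-g(j-1,u)\bigr).\tag{10}$$
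By (1), the polynomial $S_s-S_s(0)$ is divisible by $z^{j'}$ and has degree at most $r-j'$. It is translation invariant, so it lies in $V^{(j')}\subset V^{(j+1)}$. Constants lie in $M_0$. By (4), $K_j$ is therefore a quotient of the upper factor of $I(j',j)$, and $\dim K_j\le j'-j+1$.

If $j\ne a$, then $j'<p-1$ and Lemma 5 gives $g(j-1,j)=0$. The bound follows from (10).

If $j=a$, the term $u=0$ in (10) already equals $p-a=j'-j+1$. So $\dim K_a=p-a$ and the other terms vanish. By Lemma 5,
$$g(a,a)=g(a-1,a)=g(0,a)\le\dim M_0-g(0,0)\le p-a.$$

*Step 2: if $p\mid\binom{r-j'-1}{j}$, then $g(j,j)=0$.* The hypothesis says that $r\equiv j+j'-\tau\pmod p$ for some $0\le\tau<j$. The integer $\tilde r=j+j'+(p-1)\tau$ is congruent to $r$ modulo $p(p-1)$, and $2j<\tilde r\le pj$. In degree $\tilde r$ we have $V^{(j)}=0$. Now apply Lemma 4.

*Step 3: if $p\nmid\binom{r-j'-1}{j}$, then $g(j,j)\ne0$.* We truncate a power sum. Put $e=p-1-j'+j$ and $R_d=\sum_\lambda\lambda^d(z+\lambda)^s\in E_s$. Then
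$$S_{s+e}=\sum_{u=0}^e\binom eu z^uR_{e-u},\qquad\text{and}\qquad F:=\sum_{u=0}^j\binom eu z^uR_{e-u}\in E_sV_j=M_j.$$
Since $\deg R_d\le s+d-(p-1)$, we have $\deg F\le r-j'$.

The omitted terms involve only $R_d$ with $d<p-1-j'$. Such an $R_d$ vanishes to order at least $j'$ at each $\mu\in k$. Indeed, for $h<j'$ its coefficient of $(z-\mu)^h$ is
$$\binom sh\sum_\lambda\lambda^d(\mu+\lambda)^{j'-h},$$
which is zero because the summand has degree less than $p-1$ in $\lambda$.

On the other hand, $s+e=r+p-1-j'\equiv j\pmod{p-1}$. By (1), the lowest term of $S_{s+e}$ is $-\binom{r-j'-1}{j}z^j$. By translation invariance, $S_{s+e}$ vanishes to order exactly $j$ at every point of $k$. As $j<j'$, so does $F$. Thus $F\in V^{(j)}\setminus V^{(j+1)}$. This proves Theorem B. ∎

## 5. The second main result of [GV]

Theorem B gives every graded piece of $Q(i)$. It remains only to translate it into the form stated in [GV]. In this section $p\ge3$, $1\le i\le p-1$ and $r\ge i(p+1)+p$.

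**Corollary 7** ([GV, Theorems 1.6–1.9]). *Let $i\ne a,p-1$ and $b=\min(i,i')$. There is an exact sequence*
$$0\to W\to Q(i)\to Q(b-1)\to0.$$

*If $i<i'$, then $W=V_{p-1-[a-2i]}\otimes D^{a-i}$ when $p\nmid\binom{r-i'-1}{i}$, and $W=G_i$ otherwise.*

*If $i\ge i'$, define $\tau\in\{1,\dots,p\}$ by $\tau\equiv i+i'-r\pmod p$. Then $W=0$ if $\tau\ge i+2$, and $W=V^{(i')}/V^{(i+1)}$ if $\tau<i'$. In the remaining range, $\tau=[a-r_0]$ and:*

* *if $\tau\le r_0$, then $0\to V^{(\tau+1)}/V^{(i+1)}\to W\to V_{[a-2r_0]}\otimes D^{r_0}\to0$ is exact;*
* *if $\tau=r_0+1$, then $W=V^{(\tau)}/V^{(i+1)}$;*
* *if $\tau\ge r_0+2$, then $0\to V^{(\tau)}/V^{(i+1)}\to W\to V_{\tau-r_0-2}\otimes D^{r_0+1}\to0$ is exact.*

These are the conditions of [GV]. By Lucas' theorem, $\tau\ge i+2$ means $p\nmid\binom{r-i'+1}{i+1}$. Likewise $\tau<i'$ means $p\mid\binom{r-i-1}{i'}$ and $r\not\equiv i+i'\pmod p$.

*Proof.* The map $j\mapsto j'$ reverses each of the intervals $\{1,\dots,a-1\}$ and $\{a+1,\dots,p-2\}$, and sends $0\mapsto a\mapsto p-1$. So if $j<b$, then $j'\notin\{b,\dots,i\}$, and Theorem B gives $g(i,j)=g(b-1,j)$. Hence $M_i+V^{(b)}=M_{b-1}+V^{(b)}$. This gives the sequence, with $W$ the image of $V^{(b)}$ in $Q(i)$.

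The case $i<i'$ is now Theorem B(b). If $i\ge i'$, then for all $i'\le j\le i$ we have $j+j'=i+i'$ and $\rho_j=\rho:=i+i'+(p-1)\tau$. So $g(i,j)$ is the number
$$\rho+1-j(p+1)=j'-j+1+(p-1)(\tau-j),$$
truncated to lie between $0$ and $p+1$. This number drops by $p+1$ at each step in $j$. It exceeds $p+1$ at $j=i$ if $\tau\ge i+2$, and it is negative at $j=i'$ if $\tau<i'$.

In the remaining range, $r_0=i+i'-\tau$, and the value at $j=\tau$ is $r_0+1-\tau$. Thus at most one $A_{i,j}$ is nonzero and proper. It occurs at $j=\tau$ if $\tau\le r_0$, and at $j=\tau-1$ if $\tau\ge r_0+2$. The quotient $G_j/A_{i,j}$ is identified by its dimension, using (F2). ∎

Let $P(i)=V_r/(M_{i-1}+V^{(i+1)})$. The kernel of $P(i)\to Q(i)$ is the module $K_i$ defined in (10).

**Corollary 8** ([GV, Theorem 1.10], in its explicit form). *If $a<p-1$, then $K_a\cong V_{p-1-a}\otimes D^a$. For every $a$,*
$$K_{p-1}\cong\begin{cases}I(a,0)\cong G_a&\text{if }r_0=a-1,\\ V_a&\text{if }a\le r_0\le p-2,\\ V_0&\text{if }a=p-1\text{ and }r_0\ne p-2,\\ 0&\text{otherwise.}\end{cases}$$

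*Proof.* The first claim was shown in Step 1. For the second, $K_{p-1}$ is a quotient of $I(a,0)$, so only its dimension is needed. By Lemma 4 we may compute it with $2p-1\le r\le p^2+p-2$. Then $V^{(p)}=0$, so $K_{p-1}=L_{p-1}$.

In this range, $n=p$ if $r_0=a-1$; $n=a-r_0$ if $r_0\le a-2$; and $n=p-1+a-r_0$ if $r_0\ge a$. Theorem A gives $d_{p-1}=p+1,\ a+1,\ 1,\ 0$ in the four listed cases. ∎

**Corollary 9** ([GV, Theorem 1.11]). *$Q(i)$ is irreducible if and only if either $i\in\{a-1,a\}$ and $r_0\ge a$, or $i=p-1$, $a=1$ and $r_0=0$.*

*Proof.* Write $Q_j=G_j/A_{i,j}$. By Theorem B, $Q_j\ne0$ whenever $j'>i$. This applies to $j=0,1$ if $i\le a-2$, and to $j=a,a+1$ if $a<i<p-2$. In those cases $Q(i)$ is reducible.

For $i\ge a-1\ge1$, the pieces $Q_1,\dots,Q_{a-1}$ do not depend on $i$. By Corollary 7 for the index $a-1$, they all vanish exactly when $r_0\ge a$. This settles $i=a-1$, where $Q_0$ is simple.

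If $a\le i\le p-2$, then $Q_0=0$. The piece $Q_a$ is simple if $r_0\ge a$ and has length two otherwise. This settles $i=a<p-1$. If $i=p-2>a$, Corollary 7 shows that $Q_{a+1},\dots,Q_{p-2}$ all vanish only when $r_0=a-1$. So $Q(p-2)$ is reducible.

Finally let $i=p-1$. Then $Q_{p-1}\ne0$, and it is simple exactly when $\rho_{p-1}\ge p^2-1$. If $\rho_{p-1}$ is $p^2-1$ or $p^2$, all the other pieces vanish. These are the cases $a=r_0=p-1$ and $(a,r_0)=(1,0)$. If $\rho_{p-1}>p^2$, then $\rho_1=p+a-1$ and $Q_1\neq0$. ∎
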